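\documentclass[prd,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Vector-Tensor theory of Modified Gravity with stable galaxies
and a screened Solar System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekenstein's theory of gravity can be written with one metric, one vector
field and a non-dynamical scalar. We absorb that scalar in the time
component of a second, massive vector field. In the resulting theory,
tensor waves travel at the speed of light and the new modes are hyperbolic.
The weak-field Hamiltonian is convex, so that every static solution, with or
without symmetry, is a minimum of the energy. The non-relativistic equations
have a unique solution for any mass distribution and converge to
Bekenstein's as a new velocity scale $v_0$ tends to zero. We also bound the
anomalous density and quadrupole independently of the sources. For
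$v_0=15$ km/s both lie within planetary limits, while the asymptotic speed
of a $100$ km/s galaxy changes by one per cent.
\end{abstract}

\maketitle

\noindent
Orbits in galaxies depart from the Newtonian prediction wherever the
acceleration falls below $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$.
Modified Newtonian Dynamics (MOND) attributes this to the law of gravity
\cite{MIL}. Bekenstein's theory, TeVeS, makes the idea relativistic by adding
to the metric a unit vector, a scalar $\phi$ and a non-dynamical scalar $\mu$
\cite{BEK}.

Zlosnik, Ferreira and Starkman showed that $\phi$ can be absorbed in the norm
of the vector \cite{ZFS}. TeVeS then becomes a Vector-Tensor theory with a
single metric, in which $\mu$ is the only scalar left. This point of view led
to generalised Einstein-Aether theories \cite{GEA}, to a class whose tensor
waves are luminal \cite{SZ19}, and to Aether Scalar Tensor theory (AeST)
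\cite{AEST}. Khronon theories are close relatives \cite{KHR}.

Two difficulties remain in these theories. The first is stability. The
Hamiltonian of AeST has been studied about flat space, where it is bounded
below only at short enough wavelengths \cite{SZ22}. For khronon theories,
Flanagan proved stability of symmetric solutions at low acceleration and left
the general case open \cite{FLA}. The second is the Solar System. The usual
stability conditions force the anomalous acceleration to grow with the
Newtonian one, so that it cannot be switched off near the Sun
\cite{BEF,FLA}. Moreover, the Galactic field induces a quadrupole around the
Sun \cite{QUAD}, and the Cassini limit on it conflicts with the interpolating
functions that fit rotation curves \cite{HEES,DHF}.

A new length scale can hide these effects. Babichev, Deffayet and
Esposito-Far\`ese introduced one with a Galileon term, keeping the disformal
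coupling of TeVeS and leaving hyperbolicity and positivity of the energy open
\cite{BDE}. Milgrom did so in a non-relativistic theory \cite{GQ}.

Here we address both difficulties by carrying the step of \cite{ZFS} one
stage further, and making $\mu$ the time component of a massive vector. We
establish in turn hyperbolicity, positivity of the energy, the MOND limit and
screening. To our knowledge no relativistic theory of MOND has been shown to
combine these properties with luminal tensor waves. Earlier proposals gave
$\mu$ a scalar kinetic term \cite{PCG}, or used the norm of the aether as an
auxiliary field \cite{ZL}. The advantage of a massive vector is that it can
repel at short distances without being a ghost.

The theory is defined as follows, with signature $(-+++)$ and $c=1$. There
are three fields: the metric $g_{ab}$, a timelike one-form $A_a$ and a second
one-form $C_a$. We write
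\begin{equation}
A_a=e^{-\phi}u_a,\qquad C_a=(1+\epsilon\chi)u_a+\epsilon b_a ,
\label{split}
\end{equation}
where $u^au_a=-1$, $u^ab_a=0$ and $\epsilon$ is a small positive constant.
Thus $\phi$ and $\chi$ are only names for components of the two vectors. Let
$D_a$ be the derivative projected orthogonally to $u_a$, and define
$\dot\phi=u^a\nabla_a\phi$, $J_a=u^b\nabla_bu_a$, $\theta=\nabla_au^a$,
$\omega_{ab}=D_{[a}u_{b]}$, $F_{ab}=2\nabla_{[a}C_{b]}$ and $E_a=u^bF_{ba}$.
The action is
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,[R+L_u+\nu P]+S_m[g],
\label{action}
\end{equation}
where
\begin{align}
L_u&=c_{14}J^aJ_a-c_2\theta^2-c_\omega\omega^{ab}\omega_{ab},\\
P&=-\frac{\kappa}{2}F^{ab}F_{ab}+\dot\phi^2-a_0^2b^ab_a
+\sigma a_0^2W(\chi)\nonumber\\
&\quad+\sigma\left[2E^aD_a\phi-(1+\chi)D^a\phi D_a\phi\right].
\label{P}
\end{align}
The constants obey $0<c_{14}<2$, $c_2>0$, $c_\omega>0$ and $0<\kappa<1$, with
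$\nu=2-c_{14}$ and $\sigma=1-\kappa$. The term $L_u$ is the Einstein-Aether
Lagrangian with $c_1+c_3=0$ \cite{JM}. The term $E^aD_a\phi$ is modelled on
the coupling $J^a\nabla_a\phi$ of AeST.

We work in the region $\chi>0$. The potential is any smooth function on
$\chi\ge0$ with
\begin{equation}
W=\tfrac13\chi^3+O(\chi^4),\quad W'<1,\quad W''>0\ \ (\chi>0).
\label{Wcond}
\end{equation}
An example is $W'=\chi^2/(1+\chi)^2$. The constant $\epsilon$ defines a
velocity and a length,
\begin{equation}
v_0=\sqrt{\epsilon},\qquad \ell=v_0^2/a_0 .
\end{equation}

The vector part of (\ref{action}) is quadratic in first derivatives and
contains no Lagrange multiplier or independent scalar. If we set
$\epsilon=0$ after substituting (\ref{split}), then $C_a=u_a$, and $\chi$ and
$b_a$ become auxiliary with $b_a=0$. The action then has the form found in
\cite{ZFS}, with $\chi$ in the role of $\mu$, and lies in the luminal class
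of \cite{SZ19}.

We first find the characteristics on an arbitrary background. Take $g_{ab}$,
$u_a$, $\phi$ and $C_a$ as variables. Since $F_{ab}$ is an exterior
derivative, $P$ contains no derivatives of $g_{ab}$ or $u_a$. In the rest
frame of $u_a$, let ${\bf C}=\epsilon{\bf b}$ be the spatial part of $C_a$,
let ${\bf B}$ be the magnetic part of $F_{ab}$, and put $q=\epsilon\chi$.
Then $P$ is a function of
\begin{equation}
x=({\bf B},{\bf C},\nabla\phi),\qquad y=({\bf E},q,\dot\phi).
\end{equation}
Reading off from (\ref{P}),
\begin{align}
P_{yy}&={\rm diag}\,(2\kappa,\ \sigma W''/\ell^2,\ 2)>0,\nonumber\\
-P_{xx}&={\rm diag}\,(2\kappa,\ 2/\ell^2,\ 2\sigma(1+\chi))>0 .
\label{hess}
\end{align}

Let $\simeq$ denote equality up to terms containing no derivatives of $x$ or
$y$ and at most first derivatives of $g_{ab}$ and $u_a$. The definitions of
$x$ and $y$ give
\begin{equation}
\partial_tx\simeq{\cal D}y\equiv
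(\nabla\times{\bf E},\,-\nabla q,\,\nabla\dot\phi).
\end{equation}
The equation for ${\bf C}$, the divergence of the equation for $C_a$, and the
equation for $\phi$ give
\begin{equation}
\partial_tP_y\simeq(\nabla\times P_{\bf B},\,\nabla\cdot P_{\bf C},\,
-\nabla\cdot P_{\nabla\phi})={\cal D}^\dagger P_x ,
\end{equation}
where ${\cal D}^\dagger$ is the formal adjoint. The remaining equations,
among them Gauss's law $\nabla\cdot P_{\bf E}\simeq P_q$, are constraints.

Now put $U=(x,P_y)$ and ${\cal E}(U)=y\cdot P_y-P$. The gradient of
${\cal E}$ is $(-P_x,y)$, so
\begin{equation}
\partial_tU\simeq{\cal M}^i{\cal E}''\partial_iU,\qquad
{\cal M}^i\partial_i=
\begin{pmatrix}0&{\cal D}\\-{\cal D}^\dagger&0\end{pmatrix},
\label{sym}
\end{equation}
and the matrices ${\cal M}^i$ are symmetric. The mixed derivatives cancel in
\begin{equation}
\delta U\,{\cal E}''\,\delta U=\delta y\,P_{yy}\,\delta y
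-\delta x\,P_{xx}\,\delta x ,
\end{equation}
which is positive by (\ref{hess}). Multiplying (\ref{sym}) by ${\cal E}''$
therefore makes it symmetric hyperbolic, as in \cite{FL}. The symbol of
${\cal D}$ has rank four, so there are four propagating modes, with real,
finite and non-zero speeds.

The variations of $P$ with respect to $g_{ab}$ and $u_a$ contain no
derivatives of $U$. Counting $U$ on the same footing as first derivatives of
$g_{ab}$ and $u_a$, the principal symbol thus has two diagonal blocks. One is
(\ref{sym}). The other is that of Einstein-Aether theory, whose squared
speeds for spins 2, 1 and 0 are \cite{JM}
\begin{equation}
s_2^2=1,\quad s_1^2=\frac{c_\omega}{2c_{14}},\quad
s_0^2=\frac{\nu c_2}{c_{14}(2+3c_2)} .
\end{equation}
That block has a strongly hyperbolic formulation when these are finite and
positive and $s_0^2,s_1^2\ne1$ \cite{SBP}, as they are for
$c_{14}\ll c_2,c_\omega$. We conclude that \emph{on every background with
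$\chi>0$ the new modes are symmetric hyperbolic and tensor waves travel at
the speed of light.}

Hyperbolicity says nothing about long wavelengths, so we turn to the energy.
Take the metric perturbation, the spatial components ${\bf u}$ of $u_a$,
$\phi$ and the matter density to be $O(\epsilon)$, with $\chi$, ${\bf b}$,
$\ell$ and the couplings fixed. The action at order $\epsilon^2$ is quadratic
in the metric but keeps the full MOND non-linearity. We choose the gauge
\begin{gather}
g_{00}=-1-2\Phi,\qquad g_{0i}=N_i,\nonumber\\
g_{ij}=(1-2\Psi)\delta_{ij}+h_{ij},\qquad\nabla\cdot{\bf u}=0,
\end{gather}
with $h_{ij}$ transverse and traceless. No time integration is needed to
reach this gauge, so it may be imposed in the action. Then
${\bf J}=\dot{\bf u}+\nabla\Phi$ and
\begin{equation}
{\bf C}={\bf u}+\epsilon{\bf b},\quad
{\bf E}=\dot{\bf C}+\nabla(\Phi+\epsilon\chi),\quad
{\bf B}=\nabla\times{\bf C}.
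\end{equation}

Let the source be a prescribed static density $\rho$. The transverse part of
${\bf N}$ appears only as $|\nabla\times{\bf N}|^2/2$, and so vanishes. Its
longitudinal part appears through $\theta=-3\dot\Psi-\nabla\cdot{\bf N}$, in
the combination $6\dot\Psi^2+4\dot\Psi\theta-c_2\theta^2$. Eliminating it, we
find that $16\pi G$ times the Lagrangian density is
\begin{align}
{\cal L}&=\tfrac14(\dot h_{ij}^2-|\nabla h_{ij}|^2)+(6+4/c_2)\dot\Psi^2
\nonumber\\
&\quad+c_{14}|\dot{\bf u}|^2-\tfrac12c_\omega|\nabla\times{\bf u}|^2
+\nu P-16\pi G\rho\Phi\nonumber\\
&\quad+2|\nabla\Psi|^2-4\nabla\Psi\cdot\nabla\Phi+c_{14}|\nabla\Phi|^2 .
\label{weak}
\end{align}

The momentum conjugate to ${\bf C}$ is $2\nu{\bf p}$, where
${\bf p}=\kappa{\bf E}+\sigma\nabla\phi$. Define $\Phi_*$ by
$\nabla^2\Phi_*=4\pi G\rho$, and let
\begin{equation}
{\bf X}=\nabla(\Psi-\Phi_*),\qquad
Y=\frac{|\nabla\phi|^2+2\epsilon\nabla\cdot{\bf p}/\sigma}{a_0^2}.
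\end{equation}
Up to a divergence, the Legendre transform of (\ref{weak}) is
\begin{align}
{\cal H}&=T-2|\nabla\Psi|^2+2\nabla\Phi\cdot(2{\bf X}-\nu{\bf p})
-c_{14}|\nabla\Phi|^2\nonumber\\
&\quad+\frac{\nu}{\kappa}|{\bf p}-\sigma\nabla\phi|^2
+\nu\sigma|\nabla\phi|^2\nonumber\\
&\quad+\nu\sigma a_0^2\,[\chi Y-W(\chi)],
\end{align}
where
\begin{align}
T&=\tfrac14(\dot h_{ij}^2+|\nabla h_{ij}|^2)+(6+4/c_2)\dot\Psi^2
+c_{14}|\dot{\bf u}|^2\nonumber\\
&\quad+\tfrac12c_\omega|\nabla\times{\bf u}|^2
+\nu(\dot\phi^2+\kappa|{\bf B}|^2+a_0^2|{\bf b}|^2).
\end{align}
Each velocity in $T$ is a constant multiple of its momentum.

The fields $\Phi$ and $\chi$ are auxiliary. Eliminating $\Phi$ gives
$|2{\bf X}-\nu{\bf p}_L|^2/c_{14}$, where $L$ and $T$ as subscripts denote
longitudinal and transverse parts. Eliminating $\chi$ replaces $\chi Y-W$ by
\begin{equation}
W^*(Y)=\sup_{\chi\ge0}\,[\chi Y-W(\chi)],
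\end{equation}
which is non-negative, non-decreasing and convex. Because $\kappa+\sigma=1$
and $c_{14}+\nu=2$, we have the identities
\begin{align}
\frac{|{\bf p}-\sigma\nabla\phi|^2}{\kappa}+\sigma|\nabla\phi|^2
&=|{\bf p}|^2+\frac{\sigma}{\kappa}|{\bf p}-\nabla\phi|^2,\nonumber\\
\frac{|2{\bf X}-\nu{\bf p}_L|^2}{c_{14}}+\nu|{\bf p}_L|^2
&=2|{\bf X}|^2+\frac{2\nu}{c_{14}}|{\bf X}-{\bf p}_L|^2 .\nonumber
\end{align}
The term $2|{\bf X}|^2$ cancels the negative gravitational term
$-2|\nabla\Psi|^2$. Dropping a divergence and the constant
$2|\nabla\Phi_*|^2$, we are left with
\begin{align}
{\cal H}&=T+\frac{2\nu}{c_{14}}|{\bf X}-{\bf p}_L|^2+\nu|{\bf p}_T|^2
+\frac{\nu\sigma}{\kappa}|{\bf p}-\nabla\phi|^2\nonumber\\
&\quad+\nu\sigma a_0^2W^*(Y)+16\pi G\rho\Psi .
\label{ham}
\end{align}

For $\rho=0$ every term is non-negative. For any $\rho$ every term is convex,
since $Y$ is a convex function of $(\phi,{\bf p})$ and $W^*$ is convex and
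non-decreasing. A static solution is a stationary point of the Hamiltonian,
and hence a minimum with respect to decaying perturbations of any amplitude.
At second order the $W^*$ term contributes
\begin{equation}
\nu\sigma\left[\chi|\nabla\delta\phi|^2
+\frac{a_0^2}{2W''}(\delta Y)^2\right].
\end{equation}
Together with the squares in (\ref{ham}), this controls
$\nabla\delta\phi$, then $\delta{\bf p}$, then $\nabla\delta\Psi$, while $T$
controls the remaining variables. The conserved quadratic energy is therefore
positive definite. We have shown that \emph{in the weak-field theory every
static solution with $\chi>0$ is a global minimum of the energy for its
source, and has no ghost or exponentially growing mode at any wavelength.} No
symmetry has been assumed. Nor have we assumed that the phantom density (the
extra density that Newtonian gravity would need) is positive, as the argument
of \cite{FLA} requires.

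We now derive the non-relativistic limit, expanding in $1/c$ at fixed $a_0$
and $v_0$. The constant $\kappa$ is needed only to give $C_a$ a kinetic term,
and from here on we take $\kappa=\epsilon$. The fields $\Phi$, $\Psi$, $\phi$
and the constant $\epsilon$ are $O(c^{-2})$, and each time derivative costs
$1/c$. The equations for ${\bf u}$, ${\bf N}$ and $\epsilon{\bf b}$ have
sources of order $c^{-3}$, and these fields are of the same order because
$c_2,c_\omega>0$. They drop out at leading order, as do all time derivatives,
so what follows also holds at each instant for slowly moving matter.

Varying $\Psi$ in (\ref{weak}) gives $\Psi=\Phi$, so light and slow particles
respond to the same potential. With $G_N=2G/\nu$, what remains is
\begin{align}
{\cal L}/\nu&=-|\nabla\Phi|^2+2\nabla(\Phi+v_0^2\chi)\cdot\nabla\phi
\nonumber\\
&\quad-(1+\chi)|\nabla\phi|^2+a_0^2W-8\pi G_N\rho\Phi .
\end{align}
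Varying $\Phi$ gives $\Phi=\Phi_N+\phi$, where
$\nabla^2\Phi_N=4\pi G_N\rho$. Varying $\phi$ and $\chi$ then gives
\begin{align}
\nabla\cdot(\chi\nabla\phi)-v_0^2\nabla^2\chi&=4\pi G_N\rho,\label{FP}\\
|\nabla\phi|^2+2v_0^2\nabla^2\phi&=a_0^2W'(\chi).\label{HJ}
\end{align}
At $v_0=0$ these are the equations of TeVeS \cite{BEK,ZFS}, with
$\chi\simeq|\nabla\phi|/a_0$ at low acceleration. In spherical symmetry our
example for $W$ then gives the familiar interpolating function $z/(1+z)$,
where $z=|\nabla\Phi|/a_0$.

Far from an isolated mass $M$, where $W'\simeq\chi^2$, the equations are
solved by $\phi=v_f^2\ln r$ and $\chi=G_NM/[(v_f^2+v_0^2)r]$, provided that
\begin{equation}
v_f^2(v_f^2+2v_0^2)(v_f^2+v_0^2)^2=(G_NMa_0)^2 .
\label{TF}
\end{equation}
For large masses this is the Tully-Fisher relation with a small correction,
$v_f^2\simeq(G_NMa_0)^{1/2}-v_0^2$. For $M\ll v_0^4/G_Na_0$ the MOND force is
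strongly suppressed.

Equations (\ref{FP}) and (\ref{HJ}) have the form of a stationary mean field
game, and we borrow from that subject the saddle-point structure and the
exponential substitution used below \cite{MFG}. Let $\Omega$ be a bounded
smooth domain, let $\rho\ge0$ be H\"older continuous on its closure, and
prescribe smooth boundary values of $\phi$ and of $\chi>0$. Put
\begin{equation}
w=e^{\phi/2v_0^2},\quad\eta=\frac{\chi}{w},\quad m=\frac{1}{2\ell},\quad
V=m^2W'(\chi).
\end{equation}
Since $\chi\nabla\phi-v_0^2\nabla\chi=v_0^2(\eta\nabla w-w\nabla\eta)$, the
equations become
\begin{equation}
\nabla^2w=Vw,\qquad
-\nabla^2\eta+V\eta=\frac{4\pi G_N\rho}{v_0^2w}.
\label{CH}
\end{equation}

Given any continuous $V$ with $0\le V\le m^2$, solve these two linear
Dirichlet problems in turn. By the maximum principle $\eta>0$, and $w$ lies
between its largest boundary value and the positive solution for $V=m^2$.
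Elliptic estimates then bound $w$ and $\eta$ in $C^{1,\alpha}$, uniformly in
$V$. So $V\mapsto m^2W'(w\eta)$ is a continuous, compact map of a closed
convex set into itself, and Schauder's theorem provides a fixed point
\cite{GT}. By elliptic regularity it is a classical solution, with $\chi>0$.

For uniqueness, observe that (\ref{FP}) and (\ref{HJ}) are the Euler-Lagrange
equations of
\begin{align}
I(\phi,\chi)&=I_0(\phi,\chi)-2v_0^2\int_\Omega\nabla\chi\cdot\nabla\phi,
\nonumber\\
I_0(\phi,\chi)&=\int_\Omega\left[\chi|\nabla\phi|^2-a_0^2W(\chi)
+8\pi G_N\rho\phi\right].
\end{align}
For $\chi\ge0$ the functional $I$ is convex in $\phi$ and strictly concave in
$\chi$. Any solution therefore obeys
\begin{equation}
I(\phi,\tilde\chi)\le I(\phi,\chi)\le I(\tilde\phi,\chi)
\label{saddle}
\end{equation}
for all $\tilde\phi$ and $\tilde\chi\ge0$ with the given boundary values. For
two solutions this gives
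\begin{align}
I(\phi_1,\chi_2)&\le I(\phi_1,\chi_1)\le I(\phi_2,\chi_1)\nonumber\\
&\le I(\phi_2,\chi_2)\le I(\phi_1,\chi_2),
\end{align}
so all four values are equal. Strict concavity forces $\chi_1=\chi_2$. Since
$\chi>0$, convexity in $\phi$ is also strict, and $\phi_1=\phi_2$.

The same inequality controls the limit $v_0\to0$. Let $(\phi_0,\chi_0)$ be a
weak solution of the TeVeS equations with these boundary values, with
$\nabla\phi_0$ and $\chi_0\ge0$ continuous up to the boundary. Choose smooth
$\tilde\phi$ and $\tilde\chi>0$, with the same boundary values, within
$\delta$ of $\phi_0$ in $C^1$ and of $\chi_0$ in $C^0$. Integrating by parts
and maximising over $\chi$ at each point,
\begin{align}
I(\tilde\phi,\chi)&\le\int_\Omega a_0^2W^*\!\left(
\frac{|\nabla\tilde\phi|^2+2v_0^2\nabla^2\tilde\phi}{a_0^2}\right)\nonumber\\
&\quad+\int_\Omega8\pi G_N\rho\tilde\phi+O_\delta(v_0^2)\nonumber\\
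&\le I_0(\phi_0,\chi_0)+O(\delta)+O_\delta(v_0^2).
\end{align}
The constants in $O_\delta$ may depend on $\delta$. In the last step we used
$|\nabla\phi_0|^2=a_0^2W'(\chi_0)$, and the fact that $W^*$ is Lipschitz near
the range of $W'(\chi_0)$.

By (\ref{saddle}) the same bound holds for $I(\phi,\tilde\chi)$. Taking one
fixed $\delta$ and using Poincar\'e's inequality, we see that $\nabla\phi$
stays bounded in $L^2$ as $v_0\to0$. It follows that, for any small $\delta$,
$I(\phi,\tilde\chi)$ differs from $I_0(\phi,\chi_0)$ by
$O(\delta)+O_\delta(v_0^2)$. The equation for $\phi_0$ now gives
\begin{align}
\int_\Omega\chi_0|\nabla(\phi-\phi_0)|^2
&=I_0(\phi,\chi_0)-I_0(\phi_0,\chi_0)\nonumber\\
&\le O(\delta)+O_\delta(v_0^2).
\label{conv}
\end{align}
Let $v_0\to0$ and then $\delta\to0$. Thus \emph{for every mass distribution
there is exactly one solution with $\chi\ge0$. It has $\chi>0$, and as
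$v_0\to0$ its force converges to that of TeVeS in the norm (\ref{conv}).}

It remains to show that small systems are screened. We use only $w>0$ and
$0\le V\le m^2$, so the result does not depend on the sources. Take as origin
any point at least $4\ell$ from the boundary, and normalise $w(0)=1$. Write
$\langle\cdot\rangle$ for the average over a sphere of radius $r$. Then
$(r\langle w\rangle)''\le m^2r\langle w\rangle$, and so
\begin{equation}
\langle w\rangle\le S(mr),\qquad S(t)=\frac{\sinh t}{t}.
\end{equation}

About any axis, define the Legendre coefficients
$f_l=(2l+1)\langle fP_l\rangle$. By (\ref{CH}) they satisfy
\begin{equation}
\left[r^{2l+2}(w_l/r^l)'\right]'=r^{l+2}(Vw)_l ,
\end{equation}
while $|w_l|\le(2l+1)S$ and $|(Vw)_l|\le(2l+1)m^2S$. We integrate once from
the origin, using that $S$ is increasing, and once from $r$ to $R$:
\begin{align}
\frac{|w_l(r)|}{r^l}&\le(2l+1)\frac{S(mR)}{R^l}\nonumber\\
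&\quad+\frac{2l+1}{l+3}\,m^2\int_r^RS(ms)\,s^{1-l}\,ds .
\label{multi}
\end{align}

For $l=1$, $r\to0$ and $mR=1.4$, the two terms are less than $2.92m$ and
$1.18m$. Hence $|\nabla\ln w|\le4.1m$, that is $|\nabla\phi|\le4.1a_0$, at
every point at least $2.8\ell$ from the boundary. By (\ref{HJ}), the phantom
density $\rho_{\rm ph}=\nabla^2\phi/4\pi G_N$ at such points obeys
\begin{equation}
-17\rho_*\le\rho_{\rm ph}\le\rho_*,\qquad
\rho_*=\frac{a_0^2}{8\pi G_Nv_0^2}.
\label{dens}
\end{equation}

For $l=2$ and $mR=2$ we have $5S(2)/4<2.27$ and
$\int_0^2(S-1)\,dt/t<0.37$, so that
\begin{equation}
|w_2|\le m^2r^2\,[\ln(4\ell/r)+2.64].
\end{equation}
For $r\le\ell/100$, the gradient bound and
$0\le e^t-1-t\le\tfrac12t^2e^{|t|}$ give
\begin{equation}
0\le w-1-\ln w\le8.6\,m^2r^2 .
\end{equation}
The positive part of $P_2$ has mean $1/(3\sqrt3)$, so the $l=2$ coefficient
of this remainder is at most $8.3\,m^2r^2$ in size. The conventional
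quadrupole $Q$ is defined by writing the $l=2$ part of $\phi$ as
$-Qr^2P_2/3$. Since $\phi=2v_0^2\ln w$, we obtain
\begin{equation}
|Q(r)|\le\frac{3a_0}{2\ell}\left[\ln\frac{4\ell}{r}+11\right],
\qquad r\le\frac{\ell}{100}.
\label{quad}
\end{equation}
\emph{The bounds (\ref{dens}) and (\ref{quad}) hold for every mass
distribution, every external field and every $W$ obeying (\ref{Wcond}).}

Take $v_0=15$ km/s, so that $\ell\simeq61$ pc. At the orbit of Saturn,
(\ref{quad}) gives $|Q|<2.6\times10^{-27}\,{\rm s^{-2}}$. Cassini ranging
gave $(3\pm3)\times10^{-27}\,{\rm s^{-2}}$, recently improved to
$(1.6\pm1.8)\times10^{-27}\,{\rm s^{-2}}$ \cite{HEES}. Unscreened MOND with
the interpolating function of our example gives a few times
$10^{-26}\,{\rm s^{-2}}$ \cite{QUAD}. Equation (\ref{dens}) gives
$|\rho_{\rm ph}|<7\times10^{-19}\,{\rm kg\,m^{-3}}$, against a planetary
limit of $1.1\times10^{-17}\,{\rm kg\,m^{-3}}$ \cite{PP}. Meanwhile
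(\ref{TF}) lowers the asymptotic speed of a $100$ km/s galaxy by only $1.1$
per cent.

Dwarf spheroidals would be affected at this value of $v_0$, but (\ref{quad})
is a worst case. To estimate the actual quadrupole, linearise (\ref{FP}) and
(\ref{HJ}) about a uniform external field with $\chi=\chi_e$. For a point
mass, and a wavevector at angle $\vartheta$ to the field,
\begin{equation}
\delta\phi_{\bf k}=-\frac{4\pi G_NM}
{k^2[\chi_e(1+\Lambda\cos^2\vartheta)+\lambda^2k^2]},
\end{equation}
where $\lambda^2=2\ell^2/W''$ and $\Lambda=2W'/\chi W''$ are evaluated at
$\chi_e$. We subtract the spherical term $-4\pi G_NM/\lambda^2k^4$ and
evaluate the second derivatives at the origin, to find
\begin{equation}
Q=\frac{G_NM\sqrt{\chi_e}}{\lambda^3}
\int_0^1P_2(t)\sqrt{1+\Lambda t^2}\,dt .
\end{equation}
For our example, with the Galactic value $\chi_e\simeq1.9$, this is
$4\times10^{-3}G_NM/\ell^3$. At $v_0=4$ km/s, for which (\ref{dens}) still
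meets the planetary limit, it is $2\times10^{-34}\,{\rm s^{-2}}$. This figure
is an estimate and not a bound. The linearisation fails within
$G_NM/v_0^2\simeq55$ AU of the Sun, although the anomalous density there is
spherical to leading order.

The post-Newtonian parameters are inherited from the aether. When $a_0=0$,
$P$ is quadratic in $F_{ab}$ and $\nabla_a\phi$. Any solution of
Einstein-Aether theory, together with a constant $\phi$ and a closed $C_a$,
is then an exact solution of (\ref{action}). To zeroth order in $a_0$ we
therefore have $\beta=\gamma=1$, $\alpha_1=-4c_{14}$ and, for
$c_{14}\ll c_2\ll1$, $\alpha_2\simeq-c_{14}/2$ \cite{FJ}. The MOND limit does
not require $c_{14}$ to be large, so these preferred-frame parameters can be
made as small as experiment demands.

The conflict between stability and screening has been removed by the way in
which $\chi$ enters the theory. As a component of a massive vector it obeys
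Gauss's law, which adds $\nabla\cdot{\bf p}$ to the argument of $W^*$ in
(\ref{ham}). This addition is linear, so it preserves convexity. It is also
the origin of the Laplacian in (\ref{HJ}), which limits the phantom density.
The theory makes two predictions that distinguish it from TeVeS. The
Tully-Fisher relation bends according to (\ref{TF}) at speeds near $v_0$.
Systems much smaller than $\ell$ are Newtonian, since by (\ref{dens}) the
mean radial anomaly at radius $r$ is less than $3a_0r/\ell$. A MOND signal in
wide binaries, such as that reported in \cite{CHAE}, would exclude the theory
if confirmed.

Several questions are left open. Our energy result concerns the weak-field
action with a prescribed source, and we have not proved a non-linear Cauchy
theorem for the coupled system. Some of the additional modes are faster than
light, as is usual with a preferred frame. Empty space and Friedmann
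solutions lie on the boundary $\chi=0$, where $W''$ vanishes and one speed
diverges; this is the counterpart of the degenerate point $\mu=0$ in TeVeS.
Finally, the action has no term that mimics cosmological dust, so we do not
claim the fit to the microwave background achieved by AeST. The natural next
step is to ask whether such a term can be added while keeping (\ref{ham})
convex on the scale of galaxies.

\end{document}
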